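\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\title{Downward Closures of Recursion Schemes: Priorities and Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\hideLIPIcs
\nolinenumbers
\newcommand{\dc}{\mathord{\downarrow}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\crn}{\mathrm{cr}}
\newcommand{\et}{\mathbin{\&}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\fe}{\mathsf{e}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\res}{\mathsf{reset}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\po}{\preccurlyeq_{\mathsf{P}}}
\newcommand{\bo}{\preccurlyeq_{\mathsf{B}}}

\begin{document}
\maketitle

\begin{abstract}
The downward closure of a language is a regular overapproximation that can stand in for an infinite-state component during verification. For higher-order recursion schemes, it is known to be computable with respect to the subword order. Two finer settings have remained open. One is given by the priority and block orders, which arise from lossy channels with congestion control. The other is the homeomorphic embedding of trees, where an algorithm was known only under the safety restriction.

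We show that the downward closure of the tree language of every recursion scheme, safe or not, is computable. As a consequence, priority and block downward closures are computable for recursion schemes and for higher-order pushdown automata.
\end{abstract}

\section{Introduction}

Downward closures turn infinite-state components into finite automata. The scattered subwords of a language always form a regular set, and this set is precise enough for many verification tasks. The difficulty is to compute it.

For higher-order recursion schemes, the standard model of functional programs, this was achieved in three steps. Zetzsche~\cite{Z15} reduced the task to an unboundedness problem and solved it for indexed languages. Hague, Kochems and Ong~\cite{HKO} treated higher-order pushdown automata, and Clemente, Parys, Salvati and Walukiewicz~\cite{CPSW} treated all schemes. For indexed languages, the complexity is now known as well~\cite{MMZ}.

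\subparagraph{Priorities and trees} Subwords forget how letters are grouped. The grouping matters when a channel drops messages according to priorities~\cite{HSS}. Anand and Zetzsche~\cite{AZ} computed closures under the resulting \emph{priority order}, and under the related \emph{block order}, for regular, one-counter and context-free languages. They asked about vector addition systems, higher-order pushdown automata and recursion schemes. Priority closures of vector addition systems were later obtained by amalgamating runs~\cite{ASSZ}. That property forces unary languages to be regular, so higher-order systems do not have it.

A word with priorities can be read as a tree with boundedly nested lists~\cite{HSS}. The question is therefore a special case of one about the homeomorphic embedding of trees. Here, closures are computable for regular languages~\cite{GLS} and, by the theorem of Barozzini, Clemente, Colcombet and Parys~\cite{BCCP}, for \emph{safe} schemes. The latter is the closest earlier result. Its proof runs a cost automaton on $\lambda$-terms with finitely many variable names, which is what safety provides. The case of arbitrary schemes remained open.

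\subparagraph{Contribution} We remove the safety assumption.

\begin{theorem}\label{main}
Given a higher-order recursion scheme $\cG$, one can compute a finite tree automaton for the downward closure $L(\cG)\dc$.
\end{theorem}

This answers the higher-order questions of Anand and Zetzsche.

\begin{corollary}\label{priority}
Priority and block downward closures are computable for the word languages of recursion schemes and of higher-order pushdown automata.
\end{corollary}

The algorithm enumerates certificates, and we obtain no complexity bound.

\subparagraph{Key technical ingredients} The task reduces to certifying that a scheme produces arbitrarily large complete trees at many nested positions at once. We go through the orders $j=0,1,\dots$ and rewrite the scheme until each closure of order $j$ is invoked a bounded number of times. If this fails inside a large tree, then one subtree can be reused below all children of some node. A chain of such reuses explains the size of the tree, and a counter can record its length. We move this counter to the outermost recursion, where it no longer interferes with higher orders. After the last order, runs have bounded pathwidth, so no large tree remains to be explained.

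Several tools are borrowed. Working order by order and counting productive branchings follows~\cite{CPSW,Parys}. Declaring the behaviour of an argument and verifying it separately follows~\cite{KO,Parys}. Our ages resemble the rank awareness of~\cite{HMOS}. The two sides of an invocation come from game semantics~\cite{HO}, and our skeletons are a form of resource approximants~\cite{ER}.

\subparagraph{Outline of the paper} \Cref{sec:prelim} fixes notation, and \cref{sec:threshold} reduces \cref{main} to a threshold problem. \Cref{sec:counters,sec:invocations,sec:claims} develop the program transformations, and \cref{sec:thin} uses them to solve that problem. \Cref{sec:priority} proves \cref{priority}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Trees} Trees are finite and labelled by a ranked alphabet. We write $S\sqsubseteq a(T_1,\dots,T_r)$ if $S\sqsubseteq T_i$ for some $i$, or if $S=a(S_1,\dots,S_r)$ with $S_i\sqsubseteq T_i$ for all $i$. Let $L\dc=\{S\mid S\sqsubseteq T\text{ for some }T\in L\}$. Since $\sqsubseteq$ is a well-quasi-order~\cite{Higman}, $L\dc$ is regular. A word is a tree with unary letters and an end marker.

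\subparagraph{Recursion schemes} A \emph{type} is a tuple $(\kappa_1,\dots,\kappa_r)$ of types, read as $\kappa_1\to\dots\to\kappa_r\to o$. The empty tuple $o$ has \emph{order} $0$, and any other type has order $1+\max_i\mathrm{ord}(\kappa_i)$. We use well-typed terms in $\eta$-long form:
\[
N::=a(N_1,\dots,N_r)\mid x(\vec A)\mid K(\vec A)\mid \mathsf{let}\ \vec x=\vec A\ \mathsf{in}\ N\mid N+N\mid 0,\qquad A::=\lambda\vec x.N.
\]
Here $a$ is a letter, $K$ is a nonterminal, $+$ is choice and $0$ is failure. A \emph{scheme} has one rule $K(\vec x)\to N$ per nonterminal, and an initial nonterminal of type $o$.

\subparagraph{Runs} We evaluate schemes with the Krivine machine~\cite{SW}. A \emph{closure} is a pair $(A,\rho)$, where the \emph{environment} $\rho$ maps variables to closures. A \emph{run} is a finite tree whose nodes carry a term and an environment, starting from the initial nonterminal. A letter has one child per argument, a sum continues with one summand, and $0$ may not occur. Each of the other terms \emph{creates} the closures $(A_i,\rho)$ and has one child, in which they are bound to the parameters.

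For $x(\vec A)$, this child runs the body of the closure $\rho(x)$ in the environment of that closure. We call the node an \emph{invocation} of $\rho(x)$ and its child an \emph{entry}. Closures created at different nodes are regarded as different. We write $\crn(f)$ for the node creating $f$, and call its child the \emph{home} of $f$. The letters of a run form its \emph{output}, and $L(\cG)$ is the set of all outputs.

\subparagraph{Ancestors} For $j\ge-1$, the \emph{$j$-tree} of a run is obtained by making $\crn(f)$ the parent of each entry of each closure $f$ of order at most $j$. The $(-1)$-tree is the run. If all entries are moved, we speak of the \emph{lexical tree}. Environments are inherited along the lexical tree, so a closure is invoked only in the lexical subtree of its home.

\begin{lemma}\label{scope}
If a closure $f$ of order at least $j$ is in the environment of a node $u$, then $u$ lies in the subtree of the home of $f$ in the $j$-tree.
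\end{lemma}
\begin{proof}
Use induction along the run. The only nontrivial case is that $u$ is an entry of some $g$, and $f$ is in the environment of $\crn(g)$. It suffices that $u$ is a descendant of $\crn(g)$ in the $j$-tree. This holds by definition if $g$ has order at most $j$, and otherwise by induction for $g$.
\end{proof}

\subparagraph{Finite annotations} We often let the machine carry finite information. Each node has a local state, a closure stores the state of its creation node, and each invocation or nonterminal passes a message. To obtain a scheme, copy the code for each state, and copy each argument and nonterminal for each message. A closure becomes a tuple of closures of the same order, created at the same node. Runs correspond node by node, up to unary steps, and we identify them.

Suppose that some nodes carry operations. The \emph{age} at $u$ of a closure of order at least $j$ is the sequence of operations between its creation and $u$ in the $j$-tree. The images of these ages in a finite monoid are a finite annotation. Indeed, an operation extends all ages, and an invocation of $g$ passes the age of $g$. The entry takes the ages stored in $g$, and extends them by the age of $g$ if the order of $g$ exceeds $j$.

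\subparagraph{Two tools} A \emph{register transducer} is a nondeterministic bottom-up tree automaton with finitely many tree registers. A transition builds the new contents from those of the children, possibly copying them. One register is output at an accepting root.

\begin{lemma}\label{transducer}
The image of $L(\cG)$ under a register transducer is effectively generated by a scheme.
\end{lemma}

The \emph{zone} of a segment of a path consists of the nodes of the segment and the subtrees of their children off the path.

\begin{lemma}\label{zones}
For all $m,p$ there is $p'$ with the following property. Given at most $m$ paths from the root of a tree, each with its own $p'$ marked nodes, one can choose on each path a segment with $p$ of its marked nodes so that the zones are pairwise disjoint.
\end{lemma}

Both lemmas are proved in \cref{app}. Emptiness of schemes is decidable~\cite{Ong}. By \cref{transducer}, so is the inclusion of $L(\cG)$ in a regular language.

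\section{Thresholds}\label{sec:threshold}

\subparagraph{Patterns} A \emph{pattern} is an expression $\pi::=a(\pi_1,\dots,\pi_r)\mid C^*[\pi]$. Here $C$ is a tree of letters whose leaves may also be patterns or holes, with at least one hole. An \emph{expansion} of $C^*[\pi]$ is an expansion of $\pi$, or is obtained from $C$ by expanding its patterns and filling its holes with expansions of $C^*[\pi]$. Let $\pi^{(n)}$ be the expansion that iterates every star exactly $n$ times on all branches. The expansions form a regular language. Its downward closure $D(\pi)$ is also that of $\{\pi^{(n)}\mid n\in\mathbb N\}$. The following is a variant of the ideal decompositions in~\cite{GLS,BCCP}; see \cref{app}.

\begin{lemma}\label{patterns}
Every downward closed set of trees is a finite union of sets $D(\pi)$.
\end{lemma}

\subparagraph{Programs} Fix $k\ge2$. We use a $k$-ary letter $\fb$, called a \emph{fork}, a binary letter $\et$, a unary letter $!$, and leaves $\fe$ and $\sharp$. For a \emph{threshold} $n\ge1$, we interpret them in $V_n=\{-\infty,0,\dots,n\}$:
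\begin{gather*}
\fe=0,\qquad \sharp=n,\qquad \fb(x_1,\dots,x_k)=\max\{x_1,\dots,x_k,\ \min(n,1+\textstyle\min_i x_i)\},\\
x\et y=y\ \text{ if }x\ge0,\qquad !x=n\ \text{ if }x=n,
\end{gather*}
with value $-\infty$ in the remaining cases. Thus $\et$ imposes a side condition, and $!$ demands a large tree. Reading $+$ as maximum and $0$ as $-\infty$, terms without nonterminals denote monotone functions. A closed such term of type $o$ denotes the largest value of its outputs.

A \emph{program} is a scheme over these letters whose rule bodies have the form
\[ R::=N\mid K(\vec A)\mid R+R\mid N\et R\mid \mathit{op}.R, \]
where $N$ and $\vec A$ contain no nonterminals. The nodes before the final $N$ form an initial path of the run, its \emph{spine}. An operation $\mathit{op}$ is a $\res$, $\inc$ or $\chk$ of one of finitely many \emph{clocks}. A check \emph{sees} the number of increments of its clock since the last reset.

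Off the spine, we allow two more moves. The machine may \emph{skip} a fork by going to one child, and it may output an extra $!$. Neither increases the best value. A run is \emph{$n$-successful} if every subtree of its output has value at least $0$ in $V_n$, and every check sees at least $n$.

\subparagraph{Items} An \emph{item} of height $h$ is a node $!$ below which, ignoring each $\et$ and its left argument, the output is the complete $k$-ary tree of height $h$ with leaves $\fe$. The \emph{joints} of the item are the children, in the run, of this node and of its forks. The \emph{depth} of a joint is the number of these forks above it. An item \emph{contains} everything in its subtree of the run. To \emph{shrink} an item to a joint, we skip the forks above the joint and output a new $!$ there.

Fix a number $q$, and let $F\colon\mathbb N\to\mathbb N_{>0}$ be nondecreasing. A run is \emph{$F$-stratified} if it is $F(0)$-successful, every fork belongs to an item, and the items are divided into \emph{strata} $1,\dots,q$ so that:
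\begin{itemize}
\item an item contains other items only from higher strata;
\item for some $M_1\le\dots\le M_q$, stratum $\ell$ has at most $M_\ell$ items, each of height at least $F(M_\ell)$.
\end{itemize}
A program is \emph{stratifiable} if, for some $q$, it has an $F$-stratified run for every $F$. The bulk of the paper proves the following.

\begin{theorem}\label{core}
There is a procedure that halts on every stratifiable program, and that halts only on programs with an $n$-successful run for every $n$.
\end{theorem}

\begin{proof}[Proof of \cref{main}]
We enumerate finite sets of patterns and look for one such that the union of the $D(\pi)$ contains $L(\cG)$ and each $D(\pi)$ is contained in $L(\cG)\dc$. Such a set exists by \cref{patterns}. The first condition is decidable, so it suffices to semi-decide $D(\pi)\subseteq L(\cG)\dc$.

Let $k\ge2$ bound the number of holes of each context in $\pi$. A register transducer guesses an expansion of $\pi$ that embeds into its input, and translates it as follows. For $a(\pi_1,\dots,\pi_r)$, it outputs $T_1\et\dots\et T_r\et\fe$, where the $T_i$ are the translations for the $\pi_i$. For $C^*[\pi']$, it outputs $!U$, where $U$ follows the iteration. An occurrence of $\pi'$ with translation $T$ yields $T\et\fe$. An occurrence of $C$ yields $T\et\fb(U_1,\dots,U_k)$. Here $T$ is the conjunction of the translations for the patterns in $C$, and the $U_i$ belong to the holes, with the last one repeated if necessary.

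By \cref{transducer}, the outputs are generated by a scheme, say with nonterminals $\vec x$, bodies $\vec A$ and initial nonterminal $x_0$. We turn it into the program that starts with $K(\vec 0)$ and has the rule $K(\vec x)\to x_0()+K(\vec A)$.

If this program has an $n$-successful run, then $\pi^{(n)}\in L(\cG)\dc$. Indeed, by induction, value at least $h$ for $U$ means that $h$ full iterations of $C$ embed. Conversely, let $D(\pi)\subseteq L(\cG)\dc$, and take the nesting depths of stars as strata. Once the outer stars are expanded, we know a bound $M_\ell$ for the next stratum and iterate its stars $F(M_\ell)$ times. So the program is stratifiable, and \cref{core} applies.
\end{proof}

\section{Counters}\label{sec:counters}

A \emph{counter of level $j$} is like a clock, but its operations may occur anywhere in the code, and a check sees the increments since the last reset on its path in the $j$-tree. We show that a counter can be replaced by a clock as long as it is checked rarely.

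\begin{proposition}\label{clock}
Given a program $\cP$ with an additional counter of level $-1$, one can construct a program $\cP'$ with one more clock, as a finite annotation of $\cP$, such that:
\begin{enumerate}
\item every $n$-successful run of $\cP'$ yields an $n$-successful run of $\cP$;
\item for all $m,n$ there is $N$ such that every run of $\cP$ with at most $m$ checks of the counter, all seeing at least $N$, can be annotated so that all checks of the new clock see at least $n$.
\end{enumerate}
\end{proposition}

We raise the level one step at a time.

\begin{lemma}\label{level}
A counter of level $j-1$ can be replaced by a counter of level $j$ so that both statements of \cref{clock} hold, with at most $m$ checks of the new counter in the second.
\end{lemma}
\begin{proof}
\emph{Construction.} Write $c$ and $d$ for the values of the old and the new counter. A bit $\hi$ and a phase are inherited along the $(j-1)$-tree, starting from $0$ and $\idle$. The other phases are $\mR_\delta$ and $\mL_\delta$ for $\delta\in\{0,1\}$. The invariants are
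\[ \hi=1\Rightarrow c\ge n,\qquad \mR_\delta\Rightarrow c\ge d+\delta,\qquad \mL_\delta\Rightarrow c+d\ge n+\delta. \]
The old operations become state changes. An old reset clears $\hi$ and sets the phase to $\idle$, an old increment sets $\delta$ to $1$, and an old check requires $\hi=1$. Before each step, the machine may make up to two of these moves:
\begin{alphaenumerate}
\item perform any new operation and become $\idle$;
\item reset $d$ and enter $\mR_0$;
\item in $\mR_1$, increment $d$ and enter $\mR_0$;
\item in $\mR_\delta$, check $d$ and set $\hi$.
\end{alphaenumerate}
At an entry of a closure of order $j$, the value $c$ persists while $d$ returns to its value at the creation. Let $\mu$ be the age of the closure with respect to the new operations. The machine becomes $\idle$, unless it uses one of the following rules.
\begin{itemize}
\item If $\mu$ is empty, keep the phase.
\item If $\mu=\inc$, go from $\mL_1$ to $\mL_0$.
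\item If $\mu=\res$ and the phase is $\mL_\delta$, set $\hi$ and become $\idle$.
\item If $\mu$ begins with $\chk$, enter $\mL_0$.
\end{itemize}
Every rule preserves the invariants, which proves the first statement.

\emph{Finding windows.} For an old check, let $\omega$ be its path in the $(j-1)$-tree, and mark the increments that it sees. By \cref{scope}, $\omega$ is a preorder traversal of a part of the $j$-tree. In this part, a node has at most two children. The second can only be the entry of a closure of order $j$ created at the node. After that entry, we have left the subtree of the home, so no third child is possible.

Descend in this binary tree, always towards a child with the most marks below it. Call a node of this path a \emph{gain} if it is marked or has a marked node below its other child. With $N$ marks, there are at least $\log_2(N+1)$ gains. A gain is of type $\mL$ if its other child is the second one, and of type $\mR$ otherwise. Many gains have the same type. By \cref{zones}, we can give each old check a segment with $n+4$ gains of one type so that the zones in the $j$-tree are disjoint. Let the gains be $g_0,g_1,\dots$ from the top. ``After $g_i$'' will mean at its child on the path. We perform only the new operations listed next.

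\emph{Type $\mR$.} Make move (b) after $g_0$, move (c) after each of $g_1,\dots,g_n$, and then move (d). Between two of these points, $\omega$ meets a mark and no old reset. Each closure of order $j$ that it enters there has empty age. So all moves are enabled, and $\hi$ gets set.

\emph{Type $\mL$.} Using move (a), reset after $g_0$, increment after $g_1,\dots,g_n$, and check after $g_{n+1}$. The traversal $\omega$ enters the second children in the order $g_{n+2},g_{n+1},\dots,g_0$, and meets a mark below each. No old reset follows the first of these marks. At $g_{n+1}$ the age begins with $\chk$, so we enter $\mL_0$. At $g_n,\dots,g_1$ the age is $\inc$, and the phase has become $\mL_1$ in the meantime. All other entries of order $j$ in between have empty age. At $g_0$ the age is $\res$, so $\hi$ gets set.

In both cases $\hi$ stays set up to the old check. The phases are needed only within the zone, so different checks do not conflict.
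\end{proof}

\begin{proof}[Proof of \cref{clock}]
Apply \cref{level} until the counter follows the lexical tree. Off the spine, a lexical path descends through the syntax of one rule, so it has at most a constant number $c_0$ of operations there. Keep the resets and increments on the spine as the new clock, and delete the other operations. A bit $\hi$ is inherited lexically. Former resets clear it, former checks require it, and the machine may set it anywhere on the spine by checking the clock. If $\hi$ is set, the counter is at least $n$. Conversely, if a check saw at least $n+c_0$, then $\hi$ can be set for it on the spine.
\end{proof}

\section{Invocations}\label{sec:invocations}

Fix an order $j$. A \emph{$j$-invocation} is an invocation of a closure of order $j$. We separate the work done by the invoked closure from the work done by its arguments.

\subparagraph{Gates} The \emph{gates} of a $j$-invocation $v$ are edges of the run. The edge from $v$ to its entry is the gate of depth $0$. If a closure is created at the upper end of a gate of depth $i$, then each edge from an invocation of it to the entry is a gate of depth $i+1$. A node is \emph{inside} $v$ if an odd number of gates lies above it, and \emph{outside} otherwise. An edge is inside if both its ends are.

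Orders decrease with the depth. So if every closure of order below $j$ is invoked at most $B$ times, then every $j$-invocation has at most $\beta$ gates, for some $\beta$ that depends only on $B$ and the program. We assume such a bound $\beta$ throughout.

\begin{lemma}\label{sides}
Let $v\ne v'$ be $j$-invocations of closures $f$ and $f'$.
\begin{enumerate}
\item Gates of $v$ of even depth lead inside, and the others lead outside.
\item If $f'=f$, then the insides of $v$ and $v'$ are disjoint.
\item If $f'\ne f$ and $\crn(f')$ is not a proper ancestor of $\crn(f)$, then both ends of every gate of $v'$ lie on the same side of $v$ as $\crn(f')$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $v$, replace $f$, and recursively all closures in its environment, by marked copies. A later closure is marked if marked code creates it. By induction along the run, a closure and an environment holding it have opposite marks exactly if the closure was created at the upper end of a gate. Hence the mark changes exactly at gates, and the inside consists of the marked nodes. This gives (1).

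For (2), we may assume that $v'$ is below $v$. The marked $f$ is in no environment, so $v'$ invokes the unmarked $f$. All code inside $v'$ stems from it and is unmarked.

For (3), we copied only $f$ and closures created at proper ancestors of $\crn(f)$. So the entry of $v'$ and all its lexical descendants have the mark of $\crn(f')$. By induction on depth, the inner end of every gate of $v'$ is among these nodes. Finally, no edge is a gate of both $v$ and $v'$. Otherwise the gate at which its closure was created would be shared as well, and so on up to a gate of order $j$. So the outer end has the same mark.
\end{proof}

\subparagraph{Good invocations} A closure created inside an invocation may capture the arguments of that invocation. This is where unsafety gets in the way, but it affects few invocations of each closure. Call a $j$-invocation $v$ of $f$ \emph{good} if there is no good $j$-invocation $u$ such that $\crn(f)$ is inside $u$ and a gate of $u$ is inside $v$. This is a definition by induction along the run, since such a $u$ is an ancestor of $v$. The other $j$-invocations are \emph{bad}.

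\begin{lemma}\label{good}
Every closure of order $j$ has at most $\beta$ bad invocations.
\end{lemma}
\begin{proof}
Let $U$ be the set of good invocations that have $\crn(f)$ inside, and assume that it is nonempty. Choose $u\in U$ whose last gate above $\crn(f)$ is lowest. This gate is inside every other $u'\in U$.

We claim that no gate of $u'$ is inside $u$. Let $g$ and $g'$ be the closures of $u$ and $u'$; they differ by \cref{sides}(2). If $\crn(g)$ is not a proper ancestor of $\crn(g')$, then $\crn(g)$ is inside $u'$ by \cref{sides}(3), and the claim holds since $u$ is good. Otherwise all gates of $u'$ lie on the same side of $u$ as $\crn(g')$. This side is the outside, since $u'$ is good and a gate of $u$ is inside $u'$.

Now let $v$ be an invocation of $f$ with no gate of $u$ inside. All gates of $v$ are inside $u$, so the whole inside of $v$ is inside $u$. By the claim, $v$ is good. By \cref{sides}(2), at most $\beta$ invocations of $f$ have a gate of $u$ inside.
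\end{proof}

\subparagraph{Skeletons} \emph{Expressions} are given by
\[ E::=\fe\mid\sharp\mid X\mid\fb(E,\dots,E)\mid\mx(E,\dots,E)\mid E\et E\mid\ !E\mid y(S_1,\dots,S_r), \]
where each $S_i$ is a finite sum of terms $\lambda\vec z.E$. The last form is a \emph{call}, and $X$ is a placeholder. The value of $\mx$ is the largest argument if all arguments are at least $0$, and $-\infty$ otherwise. Note that $\fb\ge\mx$. A \emph{skeleton} is a closed term $\lambda\vec y.E$.

Consider a $j$-invocation $v$ in a successful run. Its inside falls into connected \emph{pieces}, one below each inward gate. Each piece spells an expression. Letters stand for themselves, except that an item containing no gate of $v$ becomes $\sharp$. An outward gate that invokes $g$ becomes a call $y_g(S_1,\dots,S_r)$. The sum $S_i$ has one summand for each inward gate that invokes the $i$-th closure created at this call. This summand binds the variables for the closures created at that gate, and its body is the expression of the piece below the gate. The first piece gives, in the same way, a term $\lambda\vec y.E$.

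We then \emph{contract} each expression. Subexpressions without calls, forks and $X$ are replaced by their value, $\fe$ or $\sharp$. Such constants are dropped to the left of $\et$ and removed from $\mx$, using $\mx(E,\fe)=E$ and $\mx(E,\sharp)=E\et\sharp$. Finally, we collapse chains of the unary operations $!E$, $E\et\fe$ and $E\et\sharp$. These generate only five functions, including the identity and $(!E)\et\fe$. Contraction keeps all calls and forks, and it yields an \emph{equivalent} expression: the same function of the calls and of $X$, for every $n$. Its size is bounded in terms of the number of calls, forks and placeholders. The result is the \emph{skeleton of $v$}.

\section{Claims}\label{sec:claims}

We now let a program replace invocations of a closure by a skeleton, after verifying this skeleton once. For a program $\cP$ and numbers $j,\sigma$, we describe a finite annotation $\cP_{j,\sigma}$ with a counter of level $-1$. All skeletons and expressions in it have size at most $\sigma$.

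\subparagraph{Claims and tests} The machine has a mode $\mL$ or $\mR$, which is chosen at each reset and is initially $\mL$. If the counter has value $c$, the \emph{current level} is $\min(c,n)$ in mode $\mL$ and $\max(n-c,0)$ in mode $\mR$. Write $X^+$ for $\fb(X,\dots,X)$, and $P[E]$ for $P$ with $E$ in place of $X$.

At a home, the machine may first perform up to $\sigma$ \emph{claim steps}. In each, it picks a closure $f$ of order $j$ with this home, a skeleton $P$ of its type, and a row of the following table.

\begin{center}
\begin{tabular}{c|c|cc|cc}
row & required mode & test operation & $E$ & main operation & $E'$\\\hline
1 & & & $\fe$, $X$ or $\sharp$ & & $E$\\
2 & & & $\fe$ & $\res$ to $\mL$ & $X$\\
3 & $\mL$ & & $X^+$ & $\inc$ & $X$\\
4 & $\mL$ & & $X$ & $\chk$ & $\sharp$\\
5 & & $\res$ to $\mR$ & $X$ & & $\sharp$\\
6 & $\mR$ & $\inc$ & $X^+$ & & $X$\\
7 & $\mR$ & & $\fe$ & $\chk$ & $X$
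\end{tabular}
\end{center}

It outputs $\et$. The left branch is the \emph{test}. It performs the test operation and invokes $f$ on \emph{symbolic} closures for the parameters of $P$, with the body of $P[E]$ as its \emph{goal}. The right branch performs the main operation and records the \emph{claim} $P[E']$ for the variable bound to $f$.

An invocation of this variable on $\vec A$ may then be replaced by a \emph{use} of the claim: the body of $P[E']$, with its parameters bound to $\vec A$ by $\mathsf{let}$. An occurrence of $E'$ in a use is a \emph{literal}. A literal $X$ is \emph{fresh} if no reset or increment has occurred since the claim was recorded. A symbolic closure is \emph{fresh} if it belongs to the innermost test. Both notions are available through ages.

\subparagraph{Goals} A node either has a goal or is \emph{real}. The root is real. At real nodes the machine behaves like $\cP$. There, a literal $X$ outputs $\fe$, a symbolic closure fails, and $\mx$ outputs the conjunction of its arguments with a chosen one last.

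A goal $G$ is an expression whose calls are calls of the skeleton under test, each occurring at most once. It is passed along the run, subject to these rules.
\begin{itemize}
\item At a letter $a$, the machine picks goals $G_1,\dots,G_r$ for the children that share out the calls of $G$ and satisfy $a(G_1,\dots,G_r)\ge G$. It outputs the conjunction of the children, which is $\fe$ if $r=0$. A literal $X$ counts as $\fe$ unless it is fresh.
\item An invocation of a fresh symbolic closure $y$ on $\vec A$ requires that the only call of $G$ is some $y(\vec S)$, with $y(\vec S)\ge G$. The machine outputs a conjunction with one branch for each summand $\lambda\vec z.E$ of each $S_i$. This branch invokes $A_i$ on new symbolic closures $\vec z$, with goal $E$.
\item If $G$ has no calls, the machine may output $!$ and become real.
\item Rows 2 and 3 are not allowed if $G$ contains $X$.
\end{itemize}
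The inequalities must hold for all $n$ and all values of $X$ and the calls. These are Presburger conditions, so $\cP_{j,\sigma}$ is computable. Let $\Phi_{j,\sigma}(\cP)$ be the result of applying \cref{clock} to it. The largest order of a closure does not increase.

\begin{lemma}\label{sound}
If $\Phi_{j,\sigma}(\cP)$ has an $n$-successful run, then so does $\cP$.
\end{lemma}
\begin{proof}
By \cref{clock}, we may take an $n$-successful run of $\cP_{j,\sigma}$. Unfold the nonterminals along its spine. Interpret each literal $X$ as the level at which its claim was recorded, and $X$ in a goal as the current level. A \emph{valuation} assigns an arbitrary monotone function to each symbolic closure. Since goals share out their calls, each binder of a skeleton is opened at most once in a test. So a valuation also gives values to the goals.

We show that, under every valuation, the term at a node denotes at least the value of its goal, or of its output if the node is real. We use induction in postorder, so tests come before the uses of their claims. Letters and the switch to real nodes are immediate.

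At a call, induction shows that $A_i$ applied to $\vec z$ is at least $E$. This holds for all values of $\vec z$, and $A_i$ does not depend on them. So $A_i\ge S_i$, and monotonicity of $y$ gives the inequality.

For the same reason, a test shows $f\ge P[E]$ under every valuation. In each row, the value of $E$ after the test operation is at least that of $E'$ after the main operation. Thus $f\ge P[E']$, which justifies all uses of the claim.

At the root, we find that the unfolding of $\cP$ along the same spine denotes at least $0$. Take a best output and skip forks that have a child of value $-\infty$.
\end{proof}

\subparagraph{Extraction} A \emph{draft} is a run of this machine in which goals and counter operations are left open, and in which each test, read as an invocation, has the claimed skeleton up to equivalence. To complete a draft, give each node of a test the contracted expression below it as its goal, and become real at items that contain no call. This works for all large $\sigma$ if the tests have boundedly many calls, literals $X$ and forks outside these items, and there are boundedly many claims per closure.

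To \emph{extract} a $j$-invocation $v$ of $f$, we add a claim step for its skeleton at the home of $f$, move the inside of $v$ into the test, and replace $v$ by a use. Two claims of row 1 with the same closure and skeleton can be \emph{shared}: we redirect the uses of one to the other and delete its test.

\begin{lemma}\label{extract}
Start from a stratified run and extract invocations that are good in this run, in any order. In between, we may share claims and shrink items that contain no call of a surrounding test. Then each extraction yields a draft, and:
\begin{enumerate}
\item a bound on the invocations of closures of order below $j$ is preserved, and so is $\beta$;
\item no old node gains an old ancestor or enters the inside of an old $j$-invocation;
\item if a fork of the use is inside a good invocation, then so was the fork that it replaces.
\end{enumerate}
\end{lemma}
\begin{proof}
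The test replays the inside of $v$. It runs the same code in the same environments, with a symbolic closure in place of each closure invoked at an outward gate. At such a gate it performs the call, and the branch for a summand continues at the corresponding inward gate. Every inside node is reached once. In particular, the skeleton is closed.

The use replays the outside. It follows the expression of a piece, invokes the true closure at each call, and picks the matching summand at each inward gate. So each piece is replaced by an equivalent one. An item containing a gate keeps its forks, and an item inside $v$ containing none moves to the test. Closures of lower order, old or new, are invoked at the same gates as before. This gives (1).

Next consider the test of an earlier extraction $u$. If its claim step is inside $v$, then it has no gate of $v$, because $u$ is good. It therefore moves as a whole. Otherwise none of its calls is inside $v$: by \cref{sides}(3), that would require $f$ to be created inside $u$, and $v$ is good. So only pieces between its calls are replaced, and its skeleton stays equivalent.

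For (2), mark the run for another invocation as in \cref{sides}. The same closures are run as before. If $f$ is marked at its home, it is marked at all its invocations. So an old node can lose its mark but not gain one. The statement on ancestors is clear from the replay.

For (3), suppose that the new fork is inside an invocation $v'$ of $f'$ and the old one was not. Then the top of its piece was inside $v'$, and a gate of $v'$ was inside $v$. If $\crn(f')$ was inside $v$, then $v'$ has moved to the test, which is impossible. So, by \cref{sides}(3), $\crn(f')$ is a proper ancestor of $\crn(f)$. The same lemma with the roles exchanged puts $\crn(f)$ inside $v'$. As $v$ is good, $v'$ is bad.
\end{proof}

\section{Bounding Multiplicities}\label{sec:thin}

We now prove \cref{core}. A $j$-invocation \emph{holds} a joint if the whole subtree of the joint is inside it. It is \emph{heavy} for an item if the item contains one of its gates and at least $\beta$ forks of the item are inside it. At most $\beta-1$ nodes have gates below two different children. Hence:
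\begin{equation}\label{hold}
\text{among any $\beta$ forks inside an invocation, one has a child that it holds.}
\end{equation}

A program is \emph{$(j,\ell)$-thin} if there are $B$ and $\beta$ such that, for every $F$, it has an $F$-stratified run with these properties:
\begin{itemize}
\item closures of order below $j$ are invoked at most $B$ times, and $j$-invocations have at most $\beta$ gates;
\item each closure of order $j$ has at most $B$ invocations that are heavy for some item of a stratum at most $\ell$.
\end{itemize}
It is \emph{almost $(j,\ell)$-thin} if it is $(j,\ell-1)$-thin with runs in which, moreover, each closure has at most $B$ invocations heavy for any single item of stratum $\ell$. Stratifiable programs are $(0,0)$-thin.

\begin{proposition}\label{passes}
In each of the following cases, there is $\sigma$ such that $\cP'=\Phi_{j,\sigma}(\cP)$ has the stated property.
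\begin{enumerate}
\item If $\cP$ is $(j,\ell-1)$-thin, then $\cP'$ is almost $(j,\ell)$-thin.
\item If $\cP$ is almost $(j,\ell)$-thin, then $\cP'$ is $(j,\ell)$-thin.
\item If $\cP$ is $(j,q)$-thin, then $\cP'$ is $(j+1,0)$-thin.
\end{enumerate}
\end{proposition}

\subparagraph{Common setting} Given $F$, we start from a run of $\cP$ for a much larger function. While treating stratum $\ell$, we shrink items of strata at least $\ell$ by amounts that depend only on $F$ and $M_\ell$. Since $M_\ell\le M_{\ell'}$ for $\ell'\ge\ell$, we can afford this. What matters is that $\sigma$ and the new $B$ do not depend on $F$.

A $j$-invocation is \emph{eligible} if, in the starting run, it is good and not heavy for any item of a stratum below $\ell$. Each closure has at most $\beta+B$ ineligible invocations. At most $\beta$ items per stratum contain a gate of a given invocation. So an eligible invocation whose gates avoid all items of strata at least $\ell$ has a skeleton with at most $q\beta^2$ forks. Let $\Lambda$ be the number of contracted skeletons with at most $\beta$ gates, $q\beta^2$ forks and one $X$, over the types of $\cP$.

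We extract only eligible invocations. By \cref{good,extract}, the number of invocations of a closure that are heavy for lower strata grows by at most $\beta$. An item that contains no gate of an extracted invocation gains no heavy invocation. The invocation in a test is never heavy, since forks with a goal become conjunctions.

\subparagraph{Claws} We begin with the combinatorial part of (1). A \emph{subpattern} of height $0$ below a joint is a joint in its subtree, called a \emph{slot}. A subpattern of height $K+1$ is a fork of the item in this subtree, together with a subpattern of height $K$ below each child. Put
\[ c=2k\beta+1,\qquad B_1=B+\beta+c+\Lambda k^{2\beta+2}+1. \]
A subpattern is \emph{crowded} if some closure has $B_1$ invocations that each hold one of its slots. We call them \emph{witnesses}.

Let an invocation hold a joint of an item $x$. Its \emph{skeleton at this joint} is formed by reading the joint as $X$ and the forks of $x$ as $\mx$. A \emph{claw} at a joint $z$ consists of a joint $y$ and a fork $\gamma$ below $z$ and, for each $a\in\{1,\dots,k\}$, two invocations $s_a\ne t_a$ of one closure, such that:
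\begin{itemize}
\item the \emph{source} $s_a$ holds $y$, the \emph{target} $t_a$ holds a joint below the $a$-th child of $\gamma$, and their skeletons at these joints are equal;
\item $\gamma$ is outside $s_a$ and $t_a$, and so are the subtrees of its other children.
\end{itemize}
The \emph{ring} of the claw is the subtree of $z$ without the proper descendants of $y$. A \emph{chain} is a sequence of claws, each located below the joint $y$ of the previous one, in which every ring is outside the invocations of all later claws.

\begin{lemma}\label{chain}
For all $K$ and $p$ there is $H$ with the following property. Let $x$ be an item of stratum $\ell$ and height at least $H$, in which every subpattern of height $K$ within depth $H$ is crowded. Fix witnesses for each of them, and suppose that no other item of stratum at least $\ell$ contains a gate of a witness. Then $x$ has a chain of length $p$ made of eligible witnesses.
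\end{lemma}
\begin{proof}
We first find one claw at a given joint $z$, such that $c$ prescribed nodes are outside its invocations. Put $\varepsilon=1/(Kk^{2K})$ and choose $D\ge1$ with $(1-1/k)^D<\varepsilon$. Build a random subpattern of height $K$ below $z$. Walk down through $D$ forks in independent uniform directions, take the next fork into the subpattern, and repeat from each of its children.

Discard the witnesses of this subpattern that are ineligible or have a prescribed node inside. More than $\Lambda k^{2\beta+2}$ remain, and they hold distinct slots. So more than $k^{2\beta+2}$ have the same skeleton at their slot. Hence the path to one of these slots has forks $\gamma_1,\dots,\gamma_{2\beta+3}$, from the top, at each of which another of these slots branches off. Let $t$ be the witness at the end of this path. Let $s$ be the witness whose slot $y$ branches off at $\gamma_1$.

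For $2\le i\le2\beta+2$, consider the subtree of $\gamma_i$ minus that of $\gamma_{i+1}$. One of these regions has no gate of $s$ or $t$. It includes a slot held by a third witness, so it is outside both. Let the random walk that leaves this $\gamma_i$ towards $t$ lead from $u$ to $w$. We have shown that $w$ is \emph{suitable} for $(u,y)$, in this sense: there are undiscarded witnesses $s\ne t$ of one closure with equal skeletons, $s$ holds $y$, $t$ holds a joint below $w$, and the subtree of $u$ minus that of $w$ is outside both.

There are at most $Kk^{2K}$ choices for the addresses of the two slots and the walk. One choice occurs with probability at least $\varepsilon$. For this choice, the walk is independent of $u$ and $y$. So, for some $(u,y)$, a fraction at least $\varepsilon$ of the $k^D$ ends $w$ is suitable. This is more than $(k-1)^D$ ends. Hence some fork $\gamma$ below $u$ has a suitable end below each child, and we have a claw. It lies within $K(D+1)$ levels of $z$.

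We now use induction on $p$. Build $c$ chains of length $p-1$, each starting at the last joint $y$ of the previous one. Below them, find a claw whose invocations have the $c$ starting joints outside. These invocations have at most $2k\beta<c$ gates. So, for one of the chains, the region from its starting joint down to its last $y$ has none of these gates, and is therefore outside. Append the claw to this chain. The total depth is bounded in terms of $K$ and $p$.
\end{proof}

\begin{proof}[Proof of \cref{passes}(1)]
Let $m=M_\ell$ and $K=F(m)$. Take $N$ from \cref{clock} for $m$ and $F(0)$, take $p'$ from \cref{zones} for $m$ and $N+2$, and take $H$ from \cref{chain} for $K$ and $p'^2$.

\emph{Separating the items.} Call a joint of stratum $\ell$ \emph{tame} if some subpattern of height $K$ within $H$ levels below it is not crowded. Otherwise call it \emph{wild}, and fix witnesses for all these subpatterns. Their number is bounded by some $W$ that depends only on $H$ and $B_1$.

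In each item of stratum $\ell$, choose independently a random joint of depth $D'$, where $k^{D'}>m^2\beta W$. With positive probability, no witness of a chosen joint has a gate below another chosen joint. Fix such a choice and shrink the items to these joints. Shrink the items of higher strata by at most $D'$ levels so that they contain no gate of these witnesses.

Reduce each tame item to a subpattern that is not crowded, by skipping all its other forks. By \eqref{hold}, each closure has fewer than $B_1$ invocations heavy for it. It remains to eliminate the wild items.

\emph{Extracting the chains.} Order the closures linearly by \emph{seniority}, so that a closure created at a proper ancestor is older. The \emph{base} of a claw is its oldest closure. By \cref{sides}(2), no closure occurs in two claws of a chain. By \cref{chain} and the Erd\H{o}s--Szekeres theorem, each wild item has a chain of length $p'$ in which the bases become either steadily older (case $\mL$) or steadily younger (case $\mR$).

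Extract all sources and targets of these chains, oldest closure first, each with its skeleton at the held joint. Read the forks of wild items as $\mx$, except for the forks $\gamma$ of the chains. In the skeletons for one wild item, any other one counts as $\sharp$; it contains none of their gates.

At its turn, each invocation still has its skeleton up to equivalence. Indeed, when an older one is extracted, the younger one either is created inside it and moves as a whole, because both are good, or keeps all its gates, by \cref{sides}(3). In the latter case its pieces are changed only into equivalent ones. Foreign placeholders of the same item occur inside it only below its own held joint, by the conditions on claws and rings.

A target has a gate below its own child of $\gamma$, and this gate is outside the invocations with other indices. By \cref{sides}(3), no closure of a claw is therefore created inside an invocation of that claw. Consequently, the draft looks as follows.
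\begin{itemize}
\item Let $T_i$ be the test for the base source of claw $i$. At its placeholder, it has the former subtree of $y$. This includes the fork $\gamma$ of claw $i+1$, with the literal of one target below each child.
\item The test for each other source of claw $i$ has, at its placeholder, the literal of an older source of claw $i$.
\item The literals of the first claw lie below the $!$ of the wild item.
\end{itemize}
Redirect the use for each target to the claim of its source. Then the claims of all sources of claw $i+1$ have literals in $T_i$, so their claim steps are ancestors of nodes of $T_i$. In case $\mL$, the claim step of base $i+1$ is thus above that of base $i$. In case $\mR$, it lies in $T_i$. In both cases the claim steps of the bases lie on one path.

\emph{Counting.} By \cref{zones}, choose on each of these paths a segment with consecutive bases $i,\dots,i+N+1$, so that the zones are disjoint. Assign rows as follows.
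\begin{itemize}
\item In case $\mL$, base $i+N+1$ gets row 2, bases $i+N,\dots,i+1$ get row 3, and base $i$ gets row 4.
\item In case $\mR$, base $i$ gets row 5, bases $i+1,\dots,i+N$ get row 6, and base $i+N+1$ gets row 7.
\end{itemize}
All other claims get row 1. The remaining sources use $\sharp$ in claws up to $i$, use $X$ in claws $i+1,\dots,i+N+1$, and use $\fe$ in later claws. The now unused claims of targets use $\fe$.

Each test can meet its goal. In particular, a fork $\gamma$ with $k$ literals $X$ gives $X^+$. All goals containing $X$, and all paths from a claim to the literals $X$ that it needs, lie in the zone of their chain. On these paths there is no reset or increment, so the literals are fresh. The goals on a segment of case $\mL$ contain no $X$, so rows 2 and 3 are allowed. There are at most $m$ checks, and each sees $N$.

The $!$ of a wild item now gets its value from a literal $\sharp$, and we skip its real forks towards this literal. Delete unused claims, and share claims of row 1 that use $\fe$ or $\sharp$. The other claims lie in zones, and at most two zones meet the claim steps of one home. So each closure has boundedly many claims, and the draft can be completed. \Cref{clock} turns it into the required run.
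\end{proof}

\begin{proof}[Proof of \cref{passes}(2)]
Let $h=F(M_\ell)$. Suppose that some closure has $\Lambda+1$ eligible invocations that hold joints of depth at most $h$ in $\Lambda+1$ different items of stratum $\ell$. Shrink these items to those joints. Then shrink all items of strata at least $\ell$ by a constant number of levels, so that they contain no gate of these invocations.

Two of the invocations now have the same skeleton. Extract both and share their claims, also with an equal earlier claim if there is one. This deletes a test that contains an item of stratum $\ell$. So the process stops after at most $M_\ell$ rounds. Finally, reduce each item of stratum $\ell$ to its top $h$ levels.

Fix a closure, and consider the run just before this last reduction. Take a maximal matching between its eligible invocations and the items in which they hold a joint of depth at most $h$. It has at most $\Lambda$ pairs. By \eqref{hold}, an eligible invocation that is heavy for a final item is matched, or else this item is matched. So there are at most $\Lambda+\Lambda B$ such invocations. Each closure has at most $\Lambda$ claims, all of row 1, and the draft can be completed.
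\end{proof}

\begin{proof}[Proof of \cref{passes}(3)]
Extract all good $j$-invocations that are heavy for no item, and share equal claims. Their skeletons have at most $q\beta^2$ forks. Each closure of order $j$ is then invoked at most $B+\beta$ times, plus at most $\Lambda$ times by its tests. Together with \cref{extract}(1), this bounds the invocations of all closures of order at most $j$, and hence the gates of $(j+1)$-invocations.
\end{proof}

\subparagraph{Removing all items} We can now finish the proof.

\begin{proof}[Proof of \cref{core}]
The procedure enumerates all programs obtained from $\cP$ by finitely many transformations $\Phi_{j,\sigma}$. It halts if one of them has, for every $n$, an $n$-successful run without forks. By \cref{sound}, it halts only when it may.

This condition is decidable. Without forks, only the values $-\infty$, $0$ and $n$ occur, and they behave alike for all $n$. So closures can be evaluated in a finite model. The possible spines of successful runs, labelled with the values of the parameters, form an effectively regular language. We ask whether the smallest value seen by a check is unbounded on this language. This function is definable in cost monadic logic, for which boundedness on finite words is decidable~\cite{Colcombet}.

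Now let $\cP$ be stratifiable, and let $r$ be the largest order of a closure. By \cref{passes}, one of the enumerated programs is $(r+1,0)$-thin. So it has $F$-stratified runs, for all $F$, in which every closure is invoked at most $B$ times.

In such a run, ignore the extra nodes $!$. Put a node in \emph{block} $i$ if its code comes from the $i$-th rule applied on the spine. A block has bounded depth and degree in the lexical tree, so it has bounded size. The parameters of rule $i$ are closures from block $i-1$. An invocation between equal or adjacent blocks again passes closures between these blocks. By induction, every edge of the run joins equal or adjacent blocks.

Hence these runs have bounded pathwidth. Pathwidth does not increase under minors, and complete binary trees have unbounded pathwidth~\cite{RS}. For large $F$ there are therefore no items, and thus no forks. So the procedure halts.
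\end{proof}

\section{Priority and Block Closures}\label{sec:priority}

Let the letters have priorities in $\{0,\dots,d\}$. We recall the two orders from~\cite{AZ}. For $u=a_1\cdots a_m$, we have $u\po v$ if $m=0$, or if $v=v_1a_1\cdots v_ma_m$ and no letter of $v_i$ has higher priority than $a_i$.

The order $\bo$ is the subword order if all letters of $uv$ have the same priority. Otherwise, cut $u$ and $v$ into blocks at the letters of the highest priority in $uv$. Then $u\bo v$ if an increasing map from the blocks of $u$ to those of $v$ preserves the first and the last block, sends each block to a $\bo$-larger one, and leaves each separating letter of $u$ available between the images of its neighbours. Both closures of a regular language are computable~\cite{AZ}.

\begin{proof}[Proof of \cref{priority}]
Word languages of higher-order pushdown automata are effectively generated by schemes~\cite{DG}. So let $L$ be the word language of a scheme.

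We encode words with priorities at most $p$ as trees. Let $\tau_{-1}(\varepsilon)$ be a leaf. Write $u=u_0a_1u_1\cdots a_mu_m$, where the $a_i$ are the letters of priority $p$, and let $U_i=\tau_{p-1}(u_i)$. Using new letters $\bullet_p$, $\mathsf{nil}_p$ and $[a]$, put $\tau_p(u)=\bullet_p(U_0)$ if $m=0$, and otherwise
\[ \tau_p(u)=[a_m]\bigl(U_0,\ a_1(U_1,\ a_2(U_2,\ \cdots a_{m-1}(U_{m-1},\mathsf{nil}_p)\cdots)),\ U_m\bigr). \]

Suppose that $\tau_p(u)\sqsubseteq\tau_p(v)$. The letters for priority $p$ do not occur in the trees $U_i$. So the roots match, and the list for $u$ embeds into the list for $v$. Thus $v$ arises from $u$ by enlarging the blocks recursively and by inserting factors of priority at most $p$ directly before letters of priority $p$. No insertion precedes the first such letter, and an empty block stays empty. By induction, $u\po v$ and $u\bo v$.

A register transducer computes $\tau_d$, with two registers and one stored letter per priority. By \cref{transducer,main}, we can compute $\tau_d(L)\dc$. The set $K=\{u\mid\tau_d(u)\in\tau_d(L)\dc\}$ is effectively regular, since each register can be replaced by the state that a deterministic tree automaton reaches on it. Now $K$ contains $L$ and is contained in both closures of $L$. So $K$ and $L$ have the same closures, and we compute those of $K$.
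\end{proof}

\section{Conclusion}

Downward closures are computable for the tree languages of all recursion schemes, and hence so are priority and block closures of their word languages. The proof gives no bound on the size of the automaton, and it would be interesting to find one for each fixed order. We also do not know whether the number of transformations $\Phi_{j,\sigma}$ can be made independent of the nesting depth of the pattern.

\appendix
\section{Missing proofs from Sections~\ref{sec:prelim} and~\ref{sec:threshold}}\label{app}

\begin{proof}[Proof of \cref{transducer}]
We use continuation passing, in the spirit of the simulation of IO by OI schemes~\cite{Haddad}. Let there be $p$ registers. Substitute for $o$ a tuple of copies of $(o^p\to o)\to o$, one per state. Substitute for a letter $a$ the function whose component $s$, on arguments $N_1,\dots,N_r$ and a continuation $g$, is the sum of
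\[ N_1^{s_1}\bigl(\lambda\vec x_1.\cdots N_r^{s_r}(\lambda\vec x_r.\ g(\text{new register contents}))\cdots\bigr) \]
over all transitions from $s_1,\dots,s_r$ to $s$ on $a$. Sums and $0$ act componentwise, and tuples are removed by currying.

Substitution commutes with unfolding and $\beta$-reduction. So it suffices to consider terms built from letters, sums and $0$. For these, induction shows that component $s$, applied to $g$, is the sum of $g(\text{register contents})$ over all generated trees and all transducer runs that reach $s$. Apply the accepting components to the projection onto the output register.
\end{proof}

\begin{proof}[Proof of \cref{zones}]
Remove from the union of the paths the at most $2m$ nodes at which a path ends or two paths part. Each path falls into at most $2m+1$ pieces. For large $p'$, it has $mp$ marked nodes in one piece. Paths that choose the same piece share it out from the top: the first to collect $p$ marked nodes takes the part up to there, and the others continue. The segments are disjoint, and no path leaves a piece through a side child. So the zones are disjoint.
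\end{proof}

\begin{proof}[Proof of \cref{patterns}]
The set is regular. Take a top-down automaton for it in which every state accepts some tree. We decompose the closure of the language of each state $s$, by induction on strongly connected components. Let $S$ be the component of $s$. A \emph{step} is a transition from a state of $S$, together with a pattern from the decomposition for each child state outside $S$. It is an \emph{exit} if no child is in $S$. If all steps are exits, they are the required patterns.

Otherwise, compose steps into a context $C$ that starts in $s$, has all its holes in state $s$, and includes every step other than the exits. In it, each child in $S$ has a hole below it.

If no step has two children in $S$, take one pattern $C^*[\pi]$ per exit, where $\pi$ leads from $s$ to this exit. Otherwise take a single pattern $C^*[\pi]$, where $\pi$ starts in $s$ and includes all exits. Every expansion embeds into a tree accepted from $s$. Conversely, by induction on its height, every tree accepted from a state of $S$ embeds into an expansion of one of these patterns.
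\end{proof}

\end{document}
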